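\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Fin}{Fin}

\begin{document}

\title{Fitting groups with soluble proper subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a group generated by nilpotent normal subgroups is soluble as soon as all of its proper subgroups are. This settles the existence problem for minimal non-soluble Fitting $p$-groups, studied by Ar\i kan and by Asar: there are none. We deduce that an infinite locally graded group is soluble if its proper subgroups are soluble of bounded Fitting length. We also show that a locally soluble group is soluble if its non-subnormal subgroups are soluble of bounded Fitting length. No bound on nilpotency class or derived length is assumed.

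The proof combines Ramsey theory in nilpotent groups with invariant random subgroups and weak mixing.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{minimal non-soluble} if it is not soluble, while each of its proper subgroups is. The alternating group $A_5$ is a finite example, and Olshanskii's Tarski monsters \cite{Ol} are infinite ones. To exclude groups of the latter kind, one usually works with \emph{locally graded} groups, in which every non-trivial finitely generated subgroup has a non-trivial finite quotient. This leads to a well-known question; see \cite{DES,ETT}, and \cite[Problem 16.5]{Kou} for the case of locally finite $p$-groups.

\begin{question}\label{q:general}
Let $G$ be an infinite locally graded group whose proper subgroups are soluble. Must $G$ be soluble?
\end{question}

The answer is positive when the derived lengths of the proper subgroups are bounded, by Dixon and Evans \cite{DE}. It is also positive when the proper subgroups are nilpotent; the hardest case, that of $p$-groups, is due to Asar \cite{As00}.

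Much of the later work concerns \emph{Fitting groups}, namely, groups generated by their nilpotent normal subgroups. Such groups can be perfect, as McLain's groups are. Ar\i kan \cite{Ar} and Asar \cite{As14,As16,As17} investigated whether a Fitting $p$-group can be minimal non-soluble. They found restrictions on a possible example, and excluded it under additional hypotheses, such as the normalizer condition for odd $p$. See also \cite{ASS} for the locally finite setting. Our first main result solves this problem with no additional hypothesis.

\begin{mainthm}[Fitting groups]\label{thm:A}
A Fitting group all of whose proper subgroups are soluble is soluble.
\end{mainthm}

The word `soluble' cannot be replaced here by `nilpotent'. Indeed, the groups of Heineken and Mohamed \cite{HM} are non-nilpotent Fitting $p$-groups whose proper subgroups are all nilpotent.

A soluble group has \emph{Fitting length at most $h$} if it has a normal series of length $h$ with nilpotent factors. This holds for nilpotent groups with $h=1$, and for all soluble groups of derived length at most $h$. The next result therefore contains both of the positive cases of Question \ref{q:general} mentioned above.

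\begin{mainthm}[Bounded Fitting length]\label{thm:B}
Let $h\geq 1$, and let $G$ be an infinite locally graded group whose proper subgroups are soluble of Fitting length at most $h$. Then $G$ is soluble.
\end{mainthm}

For example, an infinite locally graded group is soluble if its proper subgroups are metanilpotent. We do not settle Question \ref{q:general} in full. Our argument shows that in a counterexample, even the proper \emph{normal} subgroups must have unbounded Fitting length (Corollary \ref{cor:unbounded}).

M\"ohres \cite{Mo} proved that a group in which every subgroup is subnormal is soluble. For locally (soluble-by-finite) groups, Smith \cite{Sm} reached the same conclusion when every subgroup is subnormal or nilpotent. Ersoy, Tortora and Tota \cite{ETT} treated groups in which every subgroup is subnormal or soluble of bounded derived length, and pointed to Question \ref{q:general} as an obstacle to removing the bound. We obtain the following extension.

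\begin{mainthm}[Subnormal or soluble subgroups]\label{thm:C}
Let $G$ be a group in which every subgroup is subnormal or soluble.
\begin{enumerate}
\item If $G$ is a Fitting group, then $G$ is soluble.
\item If $G$ is locally (soluble-by-finite) and its non-subnormal subgroups have bounded Fitting length, then $G$ is soluble-by-finite. If moreover $G$ is locally soluble, then it is soluble.
\end{enumerate}
\end{mainthm}

Although these statements are algebraic, their proofs pass through ergodic theory. An \emph{invariant random subgroup} is a random subgroup whose distribution is invariant under conjugation \cite{AGV}. Bader, Duchesne and L\'ecureux \cite{BDL} showed that an amenable invariant random subgroup lies in an amenable normal subgroup. We prove a counterpart for solubility, in any group that would be a counterexample to Question \ref{q:general}.

\begin{mainthm}[Random soluble subgroups]\label{thm:D}
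Let $G$ be an infinite locally graded minimal non-soluble group, and let $S$ be an ergodic invariant random subgroup of $G$ which is almost surely proper. Then some proper normal subgroup of $G$ contains $S$ almost surely.
\end{mainthm}

\bigskip

The classical way to produce a proper subgroup, used in particular by M\"ohres, is to fix $x\neq 1$ and build an ascending chain of finite subgroups that miss $x$. The difficulty is to make their derived lengths grow. We avoid constructing such subgroups directly. Instead, we consider the family of \emph{all} finite sets generating a subgroup that misses $x$. Ramsey theory gives this family an extension property, which we call ampleness, and which survives conjugation and passage to limits. We can therefore replace one ample family by a conjugation-invariant random one. Theorem \ref{thm:D} then lowers by one the derived length of the subgroups generated by its members, modulo a proper normal subgroup. Finitely many such steps lead to a contradiction.

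\section{Minimal non-soluble groups}

\subsection{Notation and classical results}
We write $g^h=h^{-1}gh$. The derived series of $G$ is $G=G^{(0)}\geq G^{(1)}\geq\cdots$, and its lower central series is $G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$. The normal closure of a subset $A$ is $\langle A^G\rangle$.

By Fitting's theorem, every finite subset of a Fitting group lies in a nilpotent normal subgroup. Hence Fitting groups are locally nilpotent, and their subgroups and quotients are Fitting groups. We use the following standard facts, for which we refer to \cite{LR,Ro,We}.

\begin{lemma}\label{lem:classical}
\
\begin{enumerate}
\item \textup{(Zassenhaus)} A locally soluble subgroup of $GL_n(\mathbb{C})$ is soluble.
\item \textup{(Mal'cev)} A simple locally soluble group has prime order.
\item The elements of finite order in a locally nilpotent group form a normal subgroup.
\item \textup{(Mal'cev)} Every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index.
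\item \textup{(P. Hall)} If $U$ has finite index in a finitely generated nilpotent group $P$, then $U^{(n)}$ has finite index in $P^{(n)}$ for every $n$.
\end{enumerate}
\end{lemma}

\subsection{Critical groups}

\begin{definition}
A group is \emph{critical} if it is locally soluble and minimal non-soluble.
\end{definition}

The reductions in this subsection are known (compare \cite{DES,As14}). We include their short proofs. Note that a minimal non-soluble group is perfect, since otherwise its derived subgroup would be soluble.

\begin{lemma}\label{lem:critical}
Let $G$ be a critical group.
\begin{enumerate}
\item $G$ is countably infinite, and each of its non-trivial quotients is critical.
\item Every finite-dimensional complex representation of $G$ is trivial. In particular, $G$ has no proper subgroup of finite index.
\item $G$ is the union of its proper normal subgroups.
\end{enumerate}
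\end{lemma}

\begin{proof}
(1) As $G$ is locally soluble but not soluble, it is infinite. For each $n$, choose a finitely generated subgroup whose $n$-th derived subgroup is non-trivial. Together these generate a countable non-soluble subgroup, which must be $G$. A non-trivial quotient of $G$ is perfect and locally soluble, and its proper subgroups are images of proper subgroups of $G$.

(2) The image of a representation is perfect, and it is soluble by Lemma \ref{lem:classical}(1).

(3) The product of two proper normal subgroups is soluble, hence proper. So the union $R$ of all proper normal subgroups is a normal subgroup. If $R\neq G$, then $G/R$ is simple, perfect and locally soluble, contrary to Lemma \ref{lem:classical}(2).
\end{proof}

\begin{lemma}\label{lem:graded}
An infinite locally graded minimal non-soluble group $G$ is critical.
\end{lemma}

\begin{proof}
It suffices to show that $G$ is not finitely generated. Suppose that it is. Then $G$ has a proper normal subgroup $N$ of finite index, and $N$ is infinite and soluble. Let $D$ be the last term of the derived series of $N$ that has finite index in $G$. Then $D$ is finitely generated and $D/D'$ is infinite.

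Choose a prime $q$ not dividing $[G:D]$, and put $L=D'D^q$. Then $D/L$ is a non-trivial normal Sylow $q$-subgroup of the finite group $G/L$. By the Schur--Zassenhaus theorem it has a complement, which is a proper subgroup and so is soluble. Thus $G/L$ is a non-trivial soluble quotient of the perfect group $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:periodic}
A locally nilpotent critical group $G$ is periodic.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas \ref{lem:classical}(3) and \ref{lem:critical}(1), we may pass to a quotient and assume that $G$ is torsion-free. Fix $x\neq 1$. We construct finitely generated subgroups $1=U_0\leq U_1\leq\cdots$ such that $x\notin U_n$ and $U_n^{(n)}\neq 1$ for $n\geq 1$.

Given $U_{n-1}$, choose a finitely generated subgroup $P$ containing $U_{n-1}$ and $x$, with $P^{(n)}\neq 1$. By Lemma \ref{lem:classical}(4), some finite-index subgroup $U_n$ of $P$ contains $U_{n-1}$ but not $x$. Since $P^{(n)}$ is infinite, Lemma \ref{lem:classical}(5) gives $U_n^{(n)}\neq 1$.

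The union of the $U_n$ is a non-soluble subgroup missing $x$, which is impossible.
\end{proof}

\section{Avoiding an element in a nilpotent group}

Write $[M]=\{1,\dots,M\}$. Given group elements $y_1,\dots,y_M$ and a subset $I=\{i_1<\dots<i_s\}$ of $[M]$, put
\[
y_I=y_{i_1}\cdots y_{i_s},\qquad y_\emptyset=1.
\]
For non-empty finite sets of integers, $I<J$ means that $\max I<\min J$.

Our first lemma is a form of the familiar principle that, in a nilpotent group, the last vertex of a cube of large dimension is determined by the others (compare \cite{HK}).

\begin{lemma}\label{lem:cube}
Let $P$ be nilpotent of class at most $c$, let $w(t)$ be a word in one variable with constants from $P$, and let $z_1,\dots,z_{c+1}\in P$. If $w(z_J)=1$ for every non-empty $J\subseteq[c+1]$, then $w(1)=1$.
\end{lemma}

\begin{proof}
Let $F$ be the free group on letters $t_1,\dots,t_{c+1}$ and one further letter for each constant of $w$. Let $\varphi\colon F\to P$ send $t_j$ to $z_j$ and each further letter to its constant. Let $\pi_j$ be the endomorphism of $F$ that sends $t_j$ to $1$ and fixes the other letters. The maps $\pi_j$ are commuting idempotents. Define elements of $F$ by
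\[
v_0=w(t_1t_2\cdots t_{c+1}),\qquad v_j=v_{j-1}\,\pi_j(v_{j-1})^{-1}\quad(1\leq j\leq c+1).
\]
By induction, $\pi_i(v_j)=1$ whenever $i\leq j$. Hence $v=v_{c+1}$ is killed by every $\pi_j$.

Consider the Magnus expansion of $F$, in which $t_j$ becomes $1+T_j$. Applying $\pi_j$ amounts to setting $T_j=0$. So every monomial of $v-1$ involves all of $T_1,\dots,T_{c+1}$, and has degree at least $c+1$. By Magnus's theorem \cite[Chapter 5]{MKS}, this implies $v\in\gamma_{c+1}(F)$. Therefore $\varphi(v)=1$.

For $J\subseteq[c+1]$, let $\pi_J$ be the composition of the $\pi_j$ with $j\in J$. By construction, $v$ is a product of factors $\pi_J(v_0)^{\pm1}$, in which each $J$ occurs exactly once. We have $\varphi(\pi_J(v_0))=w(z_{[c+1]\setminus J})$, which is trivial whenever $J\neq[c+1]$. Thus $1=\varphi(v)=w(1)^{\pm1}$.
\end{proof}

We also need the finite unions theorem. The following form of it is obtained from Hindman's theorem \cite{Hi} by compactness.

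\begin{lemma}[Finite unions]\label{lem:unions}
For all $r,s\geq 1$ there exists $M$ with the following property. For every colouring of the non-empty subsets of $[M]$ by $r$ colours, there are non-empty sets $B_1<\dots<B_s$ in $[M]$ such that all the unions $\bigcup_{j\in J}B_j$, with $\emptyset\neq J\subseteq[s]$, have the same colour.
\end{lemma}

Avoidance statements of the next kind play a central role in M\"ohres's work on groups with all subgroups subnormal. For us it matters that the bound does not depend on the group or on the chosen elements.

\begin{lemma}[Uniform avoidance]\label{lem:avoid}
For all $c,q\geq1$ and $d\geq0$ there exists $M=M(c,q,d)$ with the following property. Let $P$ be nilpotent of class at most $c$ and of exponent dividing $q$. Let $A\subseteq P$ with $|A|\leq d$, and let $x\in P\setminus\langle A\rangle$. Then for all $y_1,\dots,y_M\in P$ there is a non-empty $I\subseteq[M]$ such that
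\[
x\notin\langle A,y_I\rangle.
\]
\end{lemma}

\begin{proof}
Let $E$ be the free group on $u_1,\dots,u_d,t$ in the variety of nilpotent groups of class at most $c$ and exponent dividing $q$. This group is finite. Take $M$ from Lemma \ref{lem:unions}, with $r=|E|$ and $s=c+1$.

List the elements of $A$ as $a_1,\dots,a_d$, padding with $1$ if necessary. Suppose that $x\in\langle A,y_I\rangle$ for every non-empty $I$. Colour $I$ by an element $w_I\in E$ satisfying $w_I(a_1,\dots,a_d,y_I)=x$. We obtain sets $B_1<\dots<B_{c+1}$ whose non-empty unions have a common colour $w$.

Put $z_j=y_{B_j}$. Since the sets $B_j$ are in increasing order, $z_J=y_I$ for $I=\bigcup_{j\in J}B_j$. Hence
\[
w(a_1,\dots,a_d,z_J)\,x^{-1}=1\qquad\text{for all }\emptyset\neq J\subseteq[c+1].
\]
Lemma \ref{lem:cube} gives $x=w(a_1,\dots,a_d,1)\in\langle A\rangle$, a contradiction.
\end{proof}

\section{Invariant random subgroups}

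\subsection{Weak mixing}
All actions below are right actions. For a group without non-trivial finite-dimensional unitary representations, ergodicity implies weak mixing (see, for instance, \cite{BF}). We recall the argument in the form we need.

\begin{lemma}\label{lem:mixing}
Let a critical group $G$ act ergodically on a probability space $(\Omega,\mu)$, preserving $\mu$. Let $X_1,Y_1,\dots,X_r,Y_r$ be sets of positive measure. Then there exists $g\in G$ such that $\mu(X_i\cap Y_ig)>0$ for all $i$.
\end{lemma}

\begin{proof}
Let $L^2_0(\Omega)$ be the space of square-integrable functions of mean zero. By Lemma \ref{lem:critical}(2) and ergodicity, it has no non-zero finite-dimensional invariant subspace.

Let $\Omega'$ be another probability space with an ergodic measure-preserving action of $G$. Then
\[
L^2(\Omega\times\Omega')=L^2(\Omega')\oplus\big(L^2_0(\Omega)\otimes L^2(\Omega')\big).
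\]
A non-zero invariant vector in the second summand would be the kernel of a non-zero equivariant Hilbert--Schmidt operator $T\colon L^2(\Omega')\to L^2_0(\Omega)$. The compact operator $TT^*$ would then have a positive eigenvalue, whose eigenspace is finite-dimensional and invariant. This is impossible, so the diagonal action on $\Omega\times\Omega'$ is ergodic.

By induction, the action on $\Omega^r$ is ergodic. The countably many translates of $Y_1\times\dots\times Y_r$ therefore cover $\Omega^r$ up to a null set. One of them meets $X_1\times\dots\times X_r$ in positive measure.
\end{proof}

\subsection{Normal closures}
Let a countable group $G$ act on a probability space $(\Omega,\mu)$, preserving $\mu$. We regard an invariant random subgroup as a map $\omega\mapsto S(\omega)\leq G$ such that
\[
S(\omega g)=S(\omega)^g
\]
for all $\omega$ and $g$, and such that each set $\{\omega: g\in S(\omega)\}$ is measurable. It is \emph{ergodic} if the action is. A conjugation-invariant measure on the space of subgroups is the special case in which $S$ is the identity map.

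Put
\[
T(S)=\big\{g\in G\ :\ \mu\{\omega: g\in S(\omega)\}>0\big\}.
\]
This set is closed under conjugation. Since $G$ is countable, it contains $S(\omega)$ for almost every $\omega$. The normal subgroup $\langle T(S)\rangle$ is the normal closure of $S$ in the sense of Hartman and Tamuz \cite{HT}.

An element belongs to $S(\omega)^{(j)}$ exactly when it belongs to $\langle A\rangle^{(j)}$ for some finite $A\subseteq S(\omega)$. Hence each $S^{(j)}$ is again an invariant random subgroup.

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma \ref{lem:graded}, $G$ is critical, and in particular countable. The derived length of $S(\omega)$ is a measurable invariant function which is finite almost everywhere. By ergodicity it is almost everywhere constant. So there is a least $j\geq0$ such that some proper normal subgroup $K$ contains $S^{(j)}$ almost surely. We must show that $j=0$.

Suppose that $j\geq1$, and put $R=S^{(j-1)}$. By the minimality of $j$, the set $T(R)$ generates $G$. Since $G/K$ is non-trivial and perfect, we can choose $a\in G$ whose image in $G/K$ is not central. Then
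\[
C=\{g\in G\ :\ [a,g]\in K\}
\]
is a proper subgroup, and so is soluble.

Let $L$ be any finitely generated subgroup of $G$. Choose a finite set $F\subseteq T(R)$ with $\langle a,L\rangle\leq\langle F\rangle$. Write $\Omega_f=\{\omega: f\in R(\omega)\}$, so that $\Omega_fg=\Omega_{f^g}$. By Lemma \ref{lem:mixing}, there is a single $g\in G$ such that
\[
\mu(\Omega_e\cap\Omega_{f^g})>0\qquad\text{for all }e,f\in F.
\]
Thus, for each pair $e,f\in F$, the elements $e$ and $f^g$ lie in a common subgroup $R(\omega)$ with $R(\omega)'\leq K$. It follows that $\langle F\rangle$ and $\langle F\rangle^g$ commute modulo $K$. In particular, $L^g\leq C$.

Every finitely generated subgroup of $G$ therefore has derived length at most that of $C$. This makes $G$ soluble, a contradiction.
\end{proof}

\section{Ample families}

Throughout this section, $G$ is a countable periodic Fitting group.

\subsection{Basic properties}
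Let $\Fin(G)$ be the set of finite subsets of $G$, and let
\[
\calN=\{\langle A^G\rangle\ :\ A\in\Fin(G)\}.
\]
The set $\calN$ is closed under products. Each $N\in\calN$ is nilpotent and is generated by elements of bounded order. Hence $N/N'$ has finite exponent, so do all the lower central factors of $N$, and so does $N$.

By a \emph{family} we mean a set $\calF\subseteq\Fin(G)$ that contains $\emptyset$ and is closed under taking subsets. We view families as points of the compact metrizable space $\{0,1\}^{\Fin(G)}$. The group $G$ acts on this space by homeomorphisms, through conjugation. The \emph{link} of a member $A_0\in\calF$ is the family
\[
\calF/A_0=\{A\in\Fin(G)\ :\ A\cup A_0\in\calF\}.
\]

\begin{definition}[Ample families]\label{def:ample}
Let $m$ be a function assigning a positive integer $m(N,d)$ to every $N\in\calN$ and every integer $d\geq0$. A family $\calF$ is \emph{$m$-ample} if the following holds for all $N$ and $d$, with $M=m(N,d)$. Whenever
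\[
A\in\calF,\qquad A\subseteq N,\qquad |A|\leq d,\qquad y_1,\dots,y_M\in N,
\]
there is a non-empty $I\subseteq[M]$ with $A\cup\{y_I\}\in\calF$. A family is \emph{ample} if it is $m$-ample for some $m$.
\end{definition}

\begin{lemma}\label{lem:ample}
\
\begin{enumerate}
\item For $x\neq1$, the family $\calF_x=\{A\in\Fin(G): x\notin\langle A\rangle\}$ is ample.
\item Every link of an ample family is ample.
\item For fixed $m$, the $m$-ample families form a closed $G$-invariant subset of $\{0,1\}^{\Fin(G)}$.
\item If a normal subgroup $K$ contains every member of an ample family, then $NK/K$ is finite for all $N\in\calN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $N\in\calN$, let $c$ and $q$ be the class and the exponent of $P=N\langle x^G\rangle$. Put $m(N,d)=M(c,q,d)$ and apply Lemma \ref{lem:avoid} in $P$.

(2) If $\calF$ is $m$-ample, then $\calF/A_0$ is $m'$-ample for
\[
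m'(N,d)=m\big(N\langle A_0^G\rangle,\ d+|A_0|\big).
\]
To see this, apply the ampleness of $\calF$ to the set $A\cup A_0$.

(3) For fixed $N,d,A,y_1,\dots,y_M$, the requirement in Definition \ref{def:ample} involves only finitely many coordinates of $\calF$. The same is true of each requirement in the definition of a family. So the set is an intersection of closed sets. It is invariant because every $N\in\calN$ is normal.

(4) Let the family be $m$-ample, and put $M=m(N,0)$. If $NK/K$ is infinite, choose $y_1,\dots,y_M\in N$ successively so that $y_j\notin y_I^{-1}K$ for all $I\subseteq[j-1]$. Then $y_I\notin K$ for every non-empty $I\subseteq[M]$. But ampleness, applied to $A=\emptyset$, says that some such $\{y_I\}$ is a member of the family. This is a contradiction.
\end{proof}

\subsection{Lowering the derived length}
We now assume in addition that $G$ is critical.

\begin{definition}
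A family $\calF$ has \emph{depth at most $k$} if there is a proper normal subgroup $K$ of $G$ such that $\langle A\rangle^{(k)}\leq K$ for every $A\in\calF$.
\end{definition}

The first step is the usual chain argument for avoiding an element.

\begin{lemma}\label{lem:start}
For some $k$, there exists an ample family of depth at most $k$.
\end{lemma}

\begin{proof}
Fix $x\neq1$. We claim that there are $A_0\in\calF_x$ and $k\geq0$ such that $\langle A\rangle^{(k)}=1$ for all $A\in\calF_x/A_0$.

Otherwise, each member of $\calF_x$ is contained in members generating subgroups of arbitrarily large derived length. We can then find a chain $A_1\subseteq A_2\subseteq\cdots$ in $\calF_x$ with $\langle A_n\rangle^{(n)}\neq1$ for all $n$. The subgroup $\bigcup_n\langle A_n\rangle$ is non-soluble and misses $x$, which is impossible.

This proves the claim. The family $\calF_x/A_0$ is ample by Lemma \ref{lem:ample}(1) and (2).
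\end{proof}

\begin{lemma}\label{lem:descent}
Let $k\geq1$. If there exists an ample family of depth at most $k$, then there exists an ample family of depth at most $k-1$.
\end{lemma}

\begin{proof}
For any family $\calD$, put
\[
S(\calD)=\big\langle\,\langle A\rangle^{(k-1)}\ :\ A\in\calD\,\big\rangle.
\]
We need an ample family $\calD$ for which $S(\calD)$ lies in a proper normal subgroup.

Let $\calF$ be ample, and let $K$ be a proper normal subgroup with $\langle A\rangle^{(k)}\leq K$ for all $A\in\calF$. Let $Z/K$ be the centre of $G/K$. Since $G$ is perfect, $Z$ is a proper normal subgroup. If $S(\calF)\leq Z$, we are done. So we may fix $A_0\in\calF$ and $a\in\langle A_0\rangle^{(k-1)}\setminus Z$.

\smallskip
\textbf{Step 1.} We find an ample family $\calE$ for which $S(\calE)$ is soluble.

Let $\calE=\calF/A_0$. By Lemma \ref{lem:ample}(2), it is $m$-ample for some $m$. For $A\in\calE$, the subgroup $\langle A\cup A_0\rangle^{(k-1)}$ is abelian modulo $K$, and it contains both $a$ and $\langle A\rangle^{(k-1)}$. Therefore
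\[
S(\calE)\leq\{g\in G\ :\ [a,g]\in K\}.
\]
The subgroup on the right is proper, since $a\notin Z$. Hence $S(\calE)^{(\ell)}=1$ for some $\ell$.

\smallskip
\textbf{Step 2.} We replace $\calE$ by a random family.

Let $\Omega$ be the set of all $m$-ample families $\calD$ with $S(\calD)^{(\ell)}=1$. It contains $\calE$. It is $G$-invariant, by Lemma \ref{lem:ample}(3) and because $S(\calD^g)=S(\calD)^g$. If $S(\calD)^{(\ell)}\neq1$, then this is witnessed by finitely many members of $\calD$, so it is an open condition on $\calD$. By Lemma \ref{lem:ample}(3) again, $\Omega$ is compact.

The group $G$ is locally soluble, hence amenable. So the compact convex set of $G$-invariant Borel probability measures on $\Omega$ is non-empty. Choose an extreme point $\mu$ of this set; it is ergodic.

For each $g\in G$, the condition $g\in S(\calD)$ is also witnessed by finitely many members of $\calD$, and so is open. Thus $\calD\mapsto S(\calD)$ is an ergodic invariant random subgroup on $(\Omega,\mu)$. Its values are soluble, hence proper. A critical group is infinite and locally graded, so Theorem \ref{thm:D} applies. It gives a proper normal subgroup containing $S(\calD)$ for almost every $\calD\in\Omega$. Any such $\calD$ is the required family.
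\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $G$ is a minimal non-soluble Fitting group. It is locally nilpotent, hence critical. By Lemmas \ref{lem:critical}(1) and \ref{lem:periodic}, it is countable and periodic, so the results of this section apply.

By Lemma \ref{lem:start} and repeated use of Lemma \ref{lem:descent}, there is an ample family of depth at most $0$. This means that a proper normal subgroup $K$ contains all of its members.

Let $N\in\calN$. By Lemma \ref{lem:ample}(4), $NK/K$ is a finite normal subgroup of $G/K$. Its centralizer has finite index, so by Lemma \ref{lem:critical}(2) it is all of $G/K$. Every element of $G$ lies in some $N\in\calN$, and therefore $G/K$ is abelian. This is impossible, since $G$ is perfect and $K\neq G$.
\end{proof}

\section{Groups of bounded Fitting length}

Let $F_0=1$, and let $F_{j+1}/F_j$ be the product of all nilpotent normal subgroups of $G/F_j$. These subgroups form the \emph{upper Fitting series} of $G$.

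\begin{corollary}\label{cor:unbounded}
Let $G$ be a critical group. Then no non-trivial quotient of $G$ is a Fitting group, and the proper normal subgroups of $G$ have unbounded Fitting length.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:A} and Lemma \ref{lem:critical}(1). By induction, it implies that $F_h\neq G$ for every $h$.

Let $N$ be a normal subgroup of $G$ of Fitting length at most $h$. Choose a normal series $N=N_0\geq\dots\geq N_h=1$ of $N$ in which $N_{i-1}/N_i$ is nilpotent of class at most $c_i$. Put $L_0=N$ and $L_i=\gamma_{c_i+1}(L_{i-1})$. The subgroups $L_i$ are normal in $G$, the factors $L_{i-1}/L_i$ are nilpotent, and $L_i\leq N_i$. So $L_h=1$, and induction on $j$ gives $L_{h-j}\leq F_j$. In particular, $N\leq F_h$.

By Lemma \ref{lem:critical}(3), some proper normal subgroup is not contained in $F_h$. Its Fitting length exceeds $h$.
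\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $G$ were not soluble, it would be critical by Lemma \ref{lem:graded}. This contradicts Corollary \ref{cor:unbounded}.
\end{proof}

We also settle Question \ref{q:general} under the residual nilpotence hypothesis studied by Asar in \cite{As14}.

\begin{corollary}
Let $G$ be an infinite locally graded group whose proper subgroups are soluble. Suppose that in every quotient of $G$, the normal closure of each finite subset is residually nilpotent. Then $G$ is soluble.
\end{corollary}

\begin{proof}
Otherwise $G$ is critical. Enumerate its elements as $g_1,g_2,\dots$ and fix $x\neq1$. Let $K_0=1$. Given a normal subgroup $K_{i-1}$ missing $x$, the hypothesis in $G/K_{i-1}$ provides $c$ such that
\[
K_i=\gamma_c\big(\langle g_i^G\rangle\big)K_{i-1}
\]
still misses $x$. Then $G/\bigcup_iK_i$ is a non-trivial Fitting group, contrary to Corollary \ref{cor:unbounded}.
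\end{proof}

\section{Groups with subnormal or soluble subgroups}

In this section we use M\"ohres's theorem \cite{Mo}: a group in which every subgroup is subnormal is soluble. The first part of the next lemma is its standard application in this setting; compare \cite{Sm,ETT}.

\begin{lemma}\label{lem:subnormal}
Let $G$ be a non-soluble group in which every subgroup is subnormal or soluble.
\begin{enumerate}
\item Every non-soluble subgroup of $G$ contains $G^{(n)}$ for some $n$.
\item If $G$ is locally soluble, then $G^{(n)}$ is critical for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be non-soluble, and choose a series $H=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_r=G$. Each subgroup containing $H$ is non-soluble, hence subnormal. By M\"ohres's theorem, every factor $H_{i+1}/H_i$ is soluble. The assertion follows.

(2) Suppose first that $G^{(n)}=G^{(n+1)}$ for some $n$. The group $G^{(n)}$ is non-soluble, and by (1) it is contained in every non-soluble subgroup. So it is critical.

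It remains to rule out a strictly descending derived series. Assume that the series is strictly descending, and put $U_0=1$ and $n_0=0$. Given a finitely generated subgroup $U_{i-1}$ and an integer $n_{i-1}$, choose a finitely generated subgroup $V_i\leq G^{(n_{i-1})}$ with $V_i^{(i)}\neq1$. Let $U_i=\langle U_{i-1},V_i\rangle$, let $\ell_i$ be its derived length, and put $n_i=n_{i-1}+\ell_i+1$. Then
\begin{equation}\label{eq:escape}
G^{(n_{i-1})}\not\leq U_iG^{(n_i)},
\end{equation}
since otherwise taking $\ell_i$-th derived subgroups would give $G^{(n_i-1)}\leq G^{(n_i)}$.

The subgroup $H=\bigcup_iU_i$ is non-soluble. As $V_j\leq G^{(n_i)}$ for $j>i$, we have $H\leq U_iG^{(n_i)}$ for every $i$. By \eqref{eq:escape}, $H$ contains no term of the derived series of $G$. This contradicts (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) If $G$ were non-soluble, Lemma \ref{lem:subnormal}(2) would provide a critical subgroup. This subgroup is a Fitting group, contrary to Theorem \ref{thm:A}.

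(2) Let $h$ bound the Fitting lengths of the non-subnormal subgroups. Suppose first that $G$ is locally soluble but not soluble. By Lemma \ref{lem:subnormal}(2), it has a critical subgroup $P$. By Corollary \ref{cor:unbounded}, $P$ has a proper normal subgroup $N$ of Fitting length greater than $h$. Every subgroup containing $N$ is then subnormal, so $P/N$ is soluble by M\"ohres's theorem. This is impossible, since $P$ is perfect. Hence $G$ is soluble whenever it is locally soluble.

Suppose now that $G$ is not locally soluble. It then has a finitely generated non-soluble subgroup, which is soluble-by-finite by assumption. By Lemma \ref{lem:subnormal}(1), this subgroup contains some $D=G^{(n)}$. So $D$ is soluble-by-finite. Its largest soluble normal subgroup $R$ has finite index in $D$ and is normal in $G$. The centralizer $C$ of $D/R$ in $G$ has finite index, and
\[
C^{(n+1)}\leq[C\cap D,\,C\cap D]\leq R.
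\]
Thus $C$ is soluble, and $G$ is soluble-by-finite.
\end{proof}

\end{document}
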